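\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\title{Sharp persistence asymptotics for local times of self-similar processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $H$-self-similar process in $\RR^d$ with stationary increments, $Hd<1$. Assuming only that local times exist, we prove that the local time $\ell$ at $0$ satisfies $T^{1-Hd}\,\PP(\ell(0,T]\le1)\to Hd\,\EE\lambda(\cR)$, where $\lambda(\cR)$ is the volume of the set of levels with positive local time at time $1$. This removes the regularity assumptions from a theorem of M\"onch, identifies its constant, and shows that the theorem needs the integrability condition $\EE\lambda(\cR)<\infty$. For real-valued fractional Brownian motion $B$ the constant is $2H\,\EE\max_{[0,1]}B$, and we obtain exact asymptotics with a polynomial error term for the local time at every level. In particular, for all $H\in(0,1)$ and $\gamma<\min\{H,1-H\}$, the probability that $B$ stays below $1$ up to time $T$ is $\bar c\,T^{-(1-H)}(1+O(T^{-\gamma}))$. For $H>1/2$ this probability was previously known only up to a logarithmic factor.
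\end{abstract}

\section{Introduction: From persistence exponents to exact asymptotics}

A persistence probability measures how likely a stochastic process is to avoid, or nearly avoid, a part of its state space for a long time. Surveys are given by Aurzada and Simon \cite{AS} and, on the physics side, by Bray et al.\ \cite{BMS}. Without the Markov property it is usually hard to find even the exponent of decay. This paper is concerned with the leading constant and the error term.

Let $B$ be fractional Brownian motion (FBM) with Hurst index $H\in(0,1)$, and let $\bar B_T=\max_{0\le t\le T}B_t$. Molchan \cite{Mol} proved that
\begin{equation}\label{eq:molchan}
\PP(\bar B_T\le1)=T^{-(1-H)+o(1)},\qquad T\to\infty,
\end{equation}
and obtained the corresponding lower bound for the probability that the local time $\ell$ at $0$ remains small. M\"onch \cite{Mo22} settled the local time problem using Palm theory. His main theorem concerns real-valued processes $X$ that are $H$-self-similar with stationary increments ($H$-sssi) and continuous in probability, and whose local time is non-zero, has no atoms and has nowhere dense support. It asserts that
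\begin{equation}\label{eq:moench}
\PP(\ell(0,T]\le1)\sim c_X\,T^{-(1-H)}\quad\text{for some }c_X\in(0,\infty).
\end{equation}
There the constant arises as the intensity of a point process of excursions. It is not evaluated, and no rate of convergence is given.

For the maximum, Aurzada \cite{Au} reduced the error in \eqref{eq:molchan} to powers of $\log T$. For $H>1/2$ the best bounds we know of are those of Aurzada, Guillotin-Plantard and P\`ene \cite{AGP},
\[
c\,T^{-(1-H)}(\log T)^{-1/(2H)}\le\PP(\bar B_T\le1)\le C\,T^{-(1-H)}.
\]
For $H<1/2$, M\"onch \cite{Mo26} recently proved that $T^{1-H}\PP(\bar B_T\le1)$ converges to a positive finite limit, which he expresses through a tangent law of $B$. His proof relies on the multivariate total positivity of FBM in that range of $H$.

We improve \eqref{eq:moench} in two directions. First, we prove it in any dimension, with no regularity assumption and with an explicit constant. The constant can be infinite, even under the assumptions of \cite{Mo22}, and our formula gives a necessary and sufficient condition for \eqref{eq:moench}. Second, for FBM we treat the local time $\ell^x$ at an arbitrary level $x$ and prove that
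\begin{equation}\label{eq:alllevels}
\PP(\ell^x(0,T]\le a)=c(x,a)\,T^{-(1-H)}\bigl(1+O(T^{-\delta})\bigr)
\end{equation}
for all $H\in(0,1)$. The case $x=0$ sharpens \eqref{eq:moench}. The case $a=0$ is the problem \eqref{eq:molchan}, for which we thus obtain exact asymptotics in the remaining range $H>1/2$, and an error term for every $H$.

The proofs have three ingredients:
\begin{itemize}
\item An exact identity for $\int_0^T\PP(\ell(0,t]\le1)\di t$. It is a continuous version of the relation between the range of a walk and its probability of no return, which goes back to Dvoretzky and Erd\H os \cite{DE}; see \cite{AGP} for such arguments in persistence problems. Like \cite{Mo22}, it rests on the Palm property of local time \cite{Za}.
\item A multiscale estimate showing that FBM quickly accumulates local time at most of the points it hits.
\item A decoupling inequality for barrier probabilities of the Lamperti transform of FBM, which uses convexity in place of total positivity. We combine the coupling of Langevin dynamics used by Funaki and Spohn \cite{FS} with exponential weights, as in Combes and Thomas \cite{CT} and Helffer and Sj\"ostrand \cite{HS}; see also \cite{Me}.
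\end{itemize}

Section~\ref{sec:results} contains the statements. Section~\ref{sec:general} proves the general theorem. Section~\ref{sec:fbm} derives the results on FBM from two propositions, which are proved in Section~\ref{sec:aux}. The appendix contains the construction of the local time and a spectral calculation.

\section{Notation and main results}\label{sec:results}

We write $|\cdot|$ for the maximum norm and $\lambda$ for Lebesgue measure on $\RR^d$. Let $X=(X_t)_{t\in\RR}$ be a jointly measurable process in $\RR^d$ with $X_0=0$. It is \emph{$H$-sssi} if, in the sense of finite-dimensional distributions,
\[
(X_{s+t}-X_s)_{t\in\RR}\overset{d}{=}(X_t)_{t\in\RR}\overset{d}{=}(r^{-H}X_{rt})_{t\in\RR},\qquad s\in\RR,\ r>0.
\]
Following \cite{Mo22}, we say that $X$ is \textsf{LT} if almost surely its occupation measure on every bounded time interval is absolutely continuous. The local time $\ell^y$ at $y\in\RR^d$ is the vague limit, as $\varepsilon\downarrow0$, of the measures
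\[
\ell^y_\varepsilon(A)=(2\varepsilon)^{-d}\int_A\1\{|X_t-y|<\varepsilon\}\di t .
\]
We put $\ell^y=0$ if there is no locally finite limit, and we write $\ell=\ell^0$. Throughout we assume $0<Hd<1$. This is the whole range of interest, because the scaling relation $\ell(0,T]\overset d=T^{1-Hd}\ell(0,1]$ forces $\ell(0,T]=0$ if $Hd\ge1$. The following facts are proved in the appendix.

\begin{lemma}\label{lem:basic}
Let $X$ be $H$-sssi and \textsf{LT}. Almost surely, the limit defining $\ell^y$ exists and has no atoms, both for $y=0$ and for almost every $y$, and
\begin{equation}\label{eq:occ}
\int F(t,X_t)\di t=\int\!\!\int F(t,y)\,\ell^y(\mathrm dt)\di y\quad\text{for all Borel }F\ge0 .
\end{equation}
For every $s\in\RR$, the measure $\ell^{X_s}(s+\cdot)$ has the same law as $\ell$.
\end{lemma}

Define
\[
\cR=\{y:\ell^y(0,1]>0\},\qquad m(T)=\EE\int\min\bigl\{1,T^{1-Hd}\ell^y(0,1]\bigr\}\di y .
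\]
By \eqref{eq:occ} we have $\int\ell^y(0,1]\di y=1$. Hence $m(T)$ is finite, and it increases to $\EE\lambda(\cR)\in(0,\infty]$ as $T\to\infty$.

\begin{theorem}[Local time of $H$-sssi processes]\label{thm:general}
Let $X$ be $H$-sssi and \textsf{LT}. Then, for every $T>0$,
\begin{equation}\label{eq:twosided}
Hd\;m(T)\le T^{1-Hd}\,\PP(\ell(0,T]\le1)\le m(T),
\end{equation}
and
\[
\lim_{T\to\infty}T^{1-Hd}\,\PP(\ell(0,T]\le1)=Hd\;\EE\lambda(\cR)\in(0,\infty].
\]
In particular, for $d=1$, relation \eqref{eq:moench} holds if and only if $\EE\lambda(\cR)<\infty$.
\end{theorem}

The limit is finite if $\EE|X_1|^q<\infty$ for some $q>1/H$. Indeed, Kolmogorov's criterion then gives a continuous modification with $\sup_{[0,1]}|X|\in L^q$, and $q>d$. This covers FBM and the Rosenblatt process, the two examples in \cite{Mo22}.

\begin{remark}[The integrability condition cannot be omitted]
Let $B$ be a real-valued FBM and let $\vartheta\in(0,1)$. Let $\Xi$ be independent of $B$ with $\PP(\Xi\ge u)=u^{-\vartheta}$ for $u\ge1$. The process $X=\Xi B$ is continuous, $H$-sssi and \textsf{LT}. Its local time at $0$ is $\ell_X=\ell_B/\Xi$, so $X$ satisfies all the assumptions listed before \eqref{eq:moench}. However,
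\[
\PP(\ell_X(0,T]\le1)=\EE\min\bigl\{1,(T^{1-H}\ell_B(0,1])^{-\vartheta}\bigr\}\sim\EE\bigl[\ell_B(0,1]^{-\vartheta}\bigr]\,T^{-\vartheta(1-H)} .
\]
The last expectation is finite, since Theorem~\ref{thm:general} and scaling give $\PP(\ell_B(0,1]\le u)=O(u)$. Thus every exponent in $(0,1-H)$ occurs, and \cite[Theorem~1]{Mo22} needs an additional hypothesis. The proof given there uses that the intensity measure of the excursion point process is locally finite, which does not follow from the stated assumptions.
\end{remark}

From now on $B$ is FBM in $\RR^d$. Its coordinates are independent continuous centred Gaussian processes with $B^i_0=0$ and $\EE(B^i_t-B^i_s)^2=|t-s|^{2H}$. We write $B[s,t]=\{B_u:s\le u\le t\}$. For FBM, the set $\cR$ can be replaced by the range of the path.

\begin{theorem}[Local time of FBM at $0$]\label{thm:zero}
Let $Hd<1$. There is $\delta=\delta(H,d)>0$ such that, as $T\to\infty$,
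\[
\PP(\ell(0,T]\le1)=c_B\,T^{-(1-Hd)}\bigl(1+O(T^{-\delta})\bigr),\qquad c_B=Hd\;\EE\lambda(B[0,1]).
\]
For $d=1$ this reads $c_B=2H\,\EE\bar B_1$.
\end{theorem}

For Brownian motion we recover $c_B=\sqrt{2/\pi}$, in agreement with L\'evy's identity $\ell(0,T]\overset d=|B_T|$. The next two theorems concern levels other than $0$, at which the local time does not have the Palm property. Put $\gamma_0=\min\{H,1-H\}$.

\begin{theorem}[Maximum of FBM]\label{thm:max}
Let $d=1$ and $H\in(0,1)$. There is $\bar c=\bar c(H)\in(0,\infty)$ such that, for every $\gamma<\gamma_0$,
\[
\PP(\bar B_T\le1)=\bar c\;T^{-(1-H)}\bigl(1+O(T^{-\gamma})\bigr),\qquad T\to\infty .
\]
\end{theorem}

\begin{theorem}[Local time of FBM at any level]\label{thm:levels}
Let $d=1$ and $H\in(0,1)$. There is $\delta=\delta(H)>0$ such that, for all fixed $x\in\RR$ and $a\ge0$ with $(x,a)\ne(0,0)$, relation \eqref{eq:alllevels} holds with a constant $c(x,a)\in(0,\infty)$. Moreover,
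\[
c(0,a)=2Ha\,\EE\bar B_1,\qquad c(x,0)=\bar c\,|x|^{(1-H)/H}.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:max} does not extend to the setting of Theorem~\ref{thm:general}: the maximum of a symmetric stable L\'evy process of index $1/H\in(1,2)$ has persistence exponent $1/2$, see \cite{AS}. We do not obtain a closed formula for $\bar c$, and we do not claim that the error exponents are optimal.
\end{remark}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

If $\nu$ is a finite measure on $(0,T]$ without atoms, then $s\mapsto\nu(s,T]$ maps $\nu$ to Lebesgue measure on $[0,\nu(0,T]]$. Therefore
\begin{equation}\label{eq:det}
\int_0^T\1\{\nu(s,T]\le a\}\,\nu(\mathrm ds)=\min\{a,\nu(0,T]\},\qquad a\ge0.
\end{equation}
Let $p(t)=\PP(\ell(0,t]\le1)$. By Lemma~\ref{lem:basic} we have $p(T-s)=\PP(\ell^{X_s}(s,T]\le1)$. Using \eqref{eq:occ}, \eqref{eq:det} and self-similarity in turn, we obtain
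\begin{equation}\label{eq:identity}
\begin{aligned}
\int_0^Tp(t)\di t&=\EE\int\!\!\int_0^T\1\{\ell^y(s,T]\le1\}\,\ell^y(\mathrm ds)\di y\\
&=\EE\int\min\{1,\ell^y(0,T]\}\di y=T^{Hd}m(T).
\end{aligned}
\end{equation}
Since $p$ is non-increasing, this gives the upper bound in \eqref{eq:twosided}. Since $m$ is non-decreasing, we also have, for $\theta>1$,
\[
(\theta-1)T\,p(T)\ge\int_T^{\theta T}p(t)\di t\ge(\theta^{Hd}-1)\,T^{Hd}m(T).
\]
Letting $\theta\downarrow1$ gives the lower bound in \eqref{eq:twosided}. Hence $\liminf T^{1-Hd}p(T)\ge Hd\,\EE\lambda(\cR)$, which finishes the proof if $\EE\lambda(\cR)=\infty$. Otherwise take $\theta\in(0,1)$ and integrate over $[\theta T,T]$ to get
\begin{equation}\label{eq:upper}
T^{1-Hd}p(T)\le\frac{m(T)-\theta^{Hd}m(\theta T)}{1-\theta}.
\end{equation}
Let $T\to\infty$ and then $\theta\uparrow1$. This yields $\limsup T^{1-Hd}p(T)\le Hd\,\EE\lambda(\cR)$. \qed

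\section{Proofs of Theorems \ref{thm:zero}--\ref{thm:levels}}\label{sec:fbm}

Constants $c,C\in(0,\infty)$ may change from line to line. A quantity is \emph{negligible}, written $O(T^{-\infty})$, if it is $O(T^{-N})$ for every $N$. The norm $\|\cdot\|_{C^2}$ is the sum of the supremum norms of a function and its first two derivatives. For the Cameron--Martin theorem, Dudley's bound and the Gaussian concentration inequality we refer to \cite{Li}.

\subsection{Two propositions}

Since $Hd<1$, the function $(y,t)\mapsto\ell^y(0,t]$ is almost surely continuous \cite{Be,Pi}. Let $(\cF_s)$ be the filtration of the white noise in the Mandelbrot--Van Ness representation of $B$ \cite{MVN}. For $s\ge0$, the process $(B_{s+u})_{u\ge0}$ is the sum of an $\cF_s$-measurable continuous function and a copy, independent of $\cF_s$, of the continuous $H$-self-similar process
\[
W^H_u=c_H\int_0^u(u-v)^{H-1/2}\di W_v ,
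\]
where $W$ is Brownian motion in $\RR^d$. In particular, the conditional density of $B_{s+u}$ given $\cF_s$ is at most $Cu^{-Hd}$. Successive conditioning gives, for intervals $I\subset[s,\infty)$ of length $|I|$,
\begin{equation}\label{eq:moments}
\EE\bigl[\ell^y_\varepsilon(I)^n\mid\cF_s\bigr]\le n!\,\bigl(C|I|^{1-Hd}\bigr)^n,\qquad n\ge1,\ y\in\RR^d,\ \varepsilon>0.
\end{equation}
By Fatou's lemma the same bound holds for $\ell^y(I)$. Let $\tau_y=\inf\{t\ge0:B_t=y\}$.

\begin{proposition}\label{prop:acc}
For every $\alpha\in(0,1)$ there is $\delta\in(0,1/2)$ such that, for all large $T$,
\[
\int\PP\bigl(\tau_y\le T,\ \ell^y(\tau_y,\tau_y+T^\alpha]\le T^\delta\bigr)\di y\le T^{Hd-\delta}.
\]
\end{proposition}

For the second proposition let $d=1$. The Lamperti transform $Y_s=\e^{-Hs}B_{\e^s}$, $s\in\RR$, is a stationary Gaussian process. Its covariance function is
\begin{equation}\label{eq:cov}
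r(s)=\tfrac12\bigl(\e^{Hs}+\e^{-Hs}-\e^{H|s|}(1-\e^{-|s|})^{2H}\bigr),\qquad 0\le r(s)\le2\e^{-\gamma_0|s|}.
\end{equation}
Let $f$ be the Fourier transform of $r$. By Lemma~\ref{lem:spec} in the appendix, $f(\xi)\asymp(1+|\xi|)^{-1-2H}$. The Cameron--Martin space $\cH$ of $Y$ has norm $\|h\|^2=(2\pi)^{-1}\int|\hat h|^2/f$, so it is the Sobolev space of order $H+1/2<2$. Interpolation between $L^2$ and $W^{2,2}$ gives
\begin{equation}\label{eq:sob}
\|h\|\le C\|h\|_{L^2}^{(3-2H)/4}\|h\|_{W^{2,2}}^{(1+2H)/4},\qquad\|\chi h\|\le C\|\chi\|_{C^2}\|h\|.
\end{equation}
Fix $\gamma\in(0,\gamma_0)$ and put $\|h\|_\pm=\|\e^{\pm\gamma\,\cdot}h\|$. A \emph{barrier} is any function $g:\RR\to\RR\cup\{+\infty\}$. We write $\{Y\le g\}$ for the event that $Y_s\le g(s)$ for all $s$, and $Q(g)$ for its probability. By the Cameron--Martin theorem, $Q(g)>0$ implies $Q(g+h)>0$ for all $h\in\cH$.

\begin{proposition}\label{prop:dec}
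There is $C=C(H,\gamma)$ such that the following holds for every barrier $g$ with $Q(g)>0$ and all $h,k\in C^2_c(\RR)$.
\begin{enumerate}
\item[(a)] We have
\[
\left|\log\frac{Q(g+h+k)\,Q(g)}{Q(g+h)\,Q(g+k)}\right|\le C\,\|h\|_+\|k\|_- .
\]
\item[(b)] Let $\chi\in C^2(\RR)$ equal $1$ on $(-\infty,s_0]$ and vanish wherever $g$ is finite. Then, for every $A\in\sigma(Y_s:s\le s_0)$,
\[
\bigl|\PP(A\mid Y\le g+k)-\PP(A\mid Y\le g)\bigr|\le C\,\|\e^{\gamma\,\cdot}\chi\|_{C^2}\|k\|_- .
\]
\end{enumerate}
\end{proposition}

If $h$ is located near $0$ and $k$ near $\log T$, then the bound in (a) contains a factor $T^{-\gamma}$, however small $Q(g)$ may be.

\subsection{Proof of Theorem \ref{thm:zero}}

Let $\rho=\EE\lambda(B[0,1])$, so that $\int\PP(\tau_y\le t)\di y=\rho\,t^{Hd}$. We have $m(T)\le\rho$, because $\cR\subset B[0,1]$. By \eqref{eq:identity} and Proposition~\ref{prop:acc} with $\alpha=1/2$,
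\[
T^{Hd}m(T)\ge\int\PP(\ell^y(0,T]\ge1)\di y\ge\rho\,(T-T^{1/2})^{Hd}-T^{Hd-\delta}.
\]
Thus $m(T)=\rho+O(T^{-\delta})$, and in particular $\EE\lambda(\cR)=\rho$. Insert this into \eqref{eq:twosided}, and into \eqref{eq:upper} with $\theta=1-T^{-\delta/2}$. The result is $T^{1-Hd}\,\PP(\ell(0,T]\le1)=Hd\,\rho+O(T^{-\delta/2})$. For $d=1$, symmetry gives $\rho=2\,\EE\bar B_1$. \qed

\subsection{Proof of Theorem \ref{thm:max}}

In the rest of this section $d=1$, $T$ is large and $S=\log T$. We first show that removing a barrier on $(S,S+1]$ has almost the same effect as raising it by a function with small $\|\cdot\|_-$-norm.

\begin{lemma}\label{lem:soft}
There is a non-negative $k_T\in C^2_c(\RR)$ that vanishes on $(-\infty,S]$, satisfies $\|k_T\|_-\le CS^3T^{-\gamma}$, and has the following property. Uniformly over all $1$-Lipschitz functions $g:[S,S+1]\to\RR$,
\[
\PP\bigl(Y_S\le g(S),\ Y_s>g(s)+k_T(s)\text{ for some }s\in[S,S+1]\bigr)=O(T^{-\infty}).
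\]
\end{lemma}

\begin{proof}
Fix a smooth $\phi\ge0$ supported in $[1/4,2]$ with $\phi=1$ on $[1/2,1]$. Let $J=\lceil S^2\rceil$ and
\[
k_T(s)=S\sum_{j=0}^{J-1}2^{-jH}\phi\bigl(2^j(s-S)\bigr).
\]
After multiplication by $\e^{-\gamma s}$, the $j$-th summand has $L^2$-norm at most $CT^{-\gamma}2^{-j(H+1/2)}$ and $W^{2,2}$-norm at most $CT^{-\gamma}2^{-j(H+1/2)}4^j$. By \eqref{eq:sob} its $\|\cdot\|_-$-norm is at most $CT^{-\gamma}$. This proves the norm bound.

Put $Z=Y-g$. Since $\EE(Y_s-Y_{s'})^2\le C|s-s'|^{2H}$, Dudley's bound and Gaussian concentration show that, outside an event of probability at most $CJ\e^{-cS^2}$,
\[
\sup_{0\le u\le2^{-j}}|Z_{S+u}-Z_S|\le S2^{-jH},\qquad j=0,\dots,J .
\]
Also, $|Z_S|>S2^{-JH}$ outside an event of probability at most $S2^{-JH}$. Both exceptional probabilities are negligible. Suppose that neither exceptional event occurs and that $Z_S\le0$. Then $Z\le0$ on $[S,S+2^{-J}]$. For $j<J$ we have $Z\le S2^{-jH}\le k_T$ on $[S+2^{-j-1},S+2^{-j}]$.
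\end{proof}

For a $C^2$ function $\beta:(0,\infty)\to\RR$ let
\[
P_\beta(T)=\PP\bigl(B_t\le\beta(t)\text{ for }0<t\le T\bigr),\qquad g_\beta(s)=\e^{-Hs}\beta(\e^s).
\]
Thus $P_1(T)=\PP(\bar B_T\le1)$. The next lemma says that the cost of extending the time horizon hardly depends on $\beta$.

\begin{lemma}\label{lem:ratio}
Suppose that $\beta\ge1$ on $(0,1]$ and that $\eta:=\|\beta\circ\exp\|_{C^2}\,S^4T^{-\gamma}\le1$. Then, uniformly in such $\beta$ and in $U\in[T,\e T]$,
\[
P_\beta(U)=\frac{P_1(U)}{P_1(T)}\,P_\beta(T)\bigl(1+O(\eta)\bigr)+O(T^{-\infty}).
\]
\end{lemma}

\begin{proof}
Let $L=H^{-1}\log S$. Choose a smooth $\omega:\RR\to[0,1]$ that equals $1$ on $[-L,S+1]$, is supported in $[-L-1,S+2]$ and has $\|\omega\|_{C^2}\le C$. Put $h=\omega\,(g_\beta-g_1)$. Since $\gamma<H$, \eqref{eq:sob} gives
\[
\|h\|_+\le C\|\beta\circ\exp\|_{C^2}\,\e^{(H-\gamma)L}\le C\|\beta\circ\exp\|_{C^2}\,S,
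\]
and so $\|h\|_+\|k_T\|_-\le C\eta$.

The functions $g_1+h$ and $g_\beta$ agree on $[-L,S+1]$. On $(-\infty,-L]$ both are at least $g_1$, and the probability that $Y$ exceeds $g_1$ there is $\PP(\bar B_{\e^{-L}}>1)=\PP(\bar B_1>S)$, which is negligible. Moreover, $g_1$ and $g_\beta$ are $1$-Lipschitz on $[S,S+1]$, because $\eta\le1$ and $\gamma<H$.

Let $g$ equal $g_1$ on $(-\infty,\log U]$ and $+\infty$ elsewhere. The preceding observations and Lemma~\ref{lem:soft} give
\begin{align*}
Q(g)&=P_1(U),& Q(g+k_T)&=P_1(T)+O(T^{-\infty}),\\
Q(g+h)&=P_\beta(U)+O(T^{-\infty}),& Q(g+h+k_T)&=P_\beta(T)+O(T^{-\infty}).
\end{align*}
By \eqref{eq:molchan} we have $P_1(T)\ge1/T$ for large $T$. The claim now follows from Proposition~\ref{prop:dec}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $F(S)=\log P_1(\e^S)+(1-H)S$. By \eqref{eq:molchan}, $F(S)=o(S)$. For $u,v\in[0,1]$ apply Lemma~\ref{lem:ratio} with $U=\e^vT$ and the constant function $\beta=\e^{Hu}$. Self-similarity gives $P_\beta(t)=P_1(\e^{-u}t)$, and hence
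\[
F(S-u+v)-F(S-u)=F(S+v)-F(S)+O(S^4\e^{-\gamma S})
\]
uniformly in $u$ and $v$. The error is summable over unit steps in $S$. Therefore $F(S+v)-F(S)$ converges as $S\to\infty$, with error $O(S^4\e^{-\gamma S})$ uniformly in $v\in[0,1]$. Its limit is $0$, because $F(S)=o(S)$. Summing a second time, we find that $F(S)$ converges to a finite limit $\log\bar c$, again with error $O(S^4\e^{-\gamma S})$. As $\gamma<\gamma_0$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:levels}}

The event $\{\ell^x(0,T]\le a\}$ is not a barrier event. The following lemma shows that, on this event, the path typically stops visiting $x$ at an early time.

\begin{lemma}\label{lem:late}
For every $\alpha\in(0,1)$ there is $\delta>0$ such that, for every $x\in\RR$ and all sufficiently large $T$,
\[
\PP\bigl(\ell^x(0,T]\le T^\delta,\ x\in B[T^\alpha,T-T^{1-\delta}]\bigr)\le T^{H-1-\delta}.
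\]
The same then holds for every smaller $\delta>0$.
\end{lemma}

\begin{proof}
Let $6\delta$ be the exponent given by Proposition~\ref{prop:acc}. Put $b=T^{2\delta}$ and $T_1=T-T^{1-2\delta}$, and let $G_t=\{\ell(0,t]\le b,\ 0\in B[T^\alpha,t]\}$. For $y\in B[0,T]$ let $\sigma_y$ be the last visit to $y$ in $[0,T]$. As in \eqref{eq:identity},
\[
\int_0^T\PP(G_t)\di t=\EE\int_{B[0,T]}\int_0^T\1\{\ell^y(s,T]\le b,\ s\le\sigma_y-T^\alpha\}\,\ell^y(\mathrm ds)\di y .
\]
By \eqref{eq:det} the inner integral is at most $b$. It vanishes unless $\sigma_y\ge T^\alpha$ and $\ell^y(\sigma_y-T^\alpha,\sigma_y]\le b$. The reversed process $(B_{T-t}-B_T)_t$ is an FBM, and it first hits $y-B_T$ at time $T-\sigma_y$. Proposition~\ref{prop:acc} therefore bounds the display by $b\,T^{H-6\delta}$.

The event $G=\{\ell(0,T]\le b,\ 0\in B[T^\alpha,T_1]\}$ is contained in $G_t$ for all $t\in[T_1,T]$. Hence $\PP(G)\le T^{H-1-2\delta}$. By \eqref{eq:moments}, $\PP(\ell(0,1]>b/2)$ is negligible. So the event
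\[
G'=\{\ell(1,T]\le b/2,\ 0\in B[T^\alpha,T_1]\}
\]
has probability at most $2T^{H-1-2\delta}$.

We change the level by a standard Cameron--Martin argument, cf.\ \cite{Mol,AD}. Let $\varphi$ be smooth, with $\varphi=0$ on $[0,1/2]$ and $\varphi=x$ on $[1,\infty)$. Then $g_\varphi\in W^{2,2}\subset\cH$. For large $T$, the event in the lemma implies that $G'$ holds for the path $B-\varphi$. By the Cameron--Martin formula and H\"older's inequality, this has probability at most $C(q,x)\,\PP(G')^{1/q}$ for every $q>1$. It remains to take $q$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Fix $x$ and $a$, and let $p(U)=\PP(\ell^x(0,U]\le a)$. Take $\gamma=\gamma_0/2$, define $\alpha$ by $(3+1/H)\alpha=\gamma/2$, and let $R=T^\alpha$. Fix a smooth $\psi:\RR\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $U\in[T,\e T]$ define
\begin{gather*}
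A=\{\ell^x(0,R]\le a\},\qquad E^\pm_U=\bigl\{\pm(B_t-x)\le R\,\psi(t-R-1)\text{ for }R+1\le t\le U\bigr\},\\
q(U)=\PP(A\cap E^+_U)+\PP(A\cap E^-_U).
\end{gather*}
Note that $E^+_U\cap E^-_U$ is a null event. We first determine how $q(U)$ depends on $U$, and then compare $q$ with $p$.

\emph{Step 1.} We write $\approx$ for equality up to $O(T^{H-1-\gamma/3})$, uniformly in $U$. Let $\beta(t)=x+R\,\psi(t-R-1)$. For large $T$ we have $\beta\ge1$ on $(0,1]$ and $\|\beta\circ\exp\|_{C^2}\le CR^3$. Since $\PP(\bar B_{R+1}>x+R)$ is negligible, $\PP(E^+_U)=P_\beta(U)+O(T^{-\infty})$. Theorem~\ref{thm:max} and scaling give
\[
P_\beta(T)\le\PP(\bar B_T\le2R)\le CR^{1/H}T^{H-1},
\]
so that $R^3S^4T^{-\gamma}\,\PP(E^+_T)\approx0$ by the choice of $\alpha$. Lemma~\ref{lem:ratio} and Theorem~\ref{thm:max} now yield
\[
\PP(E^+_U)\approx(U/T)^{H-1}\,\PP(E^+_T).
\]

Let $g$ equal $g_\beta$ on $[\log(R+1),\log U]$ and $+\infty$ elsewhere, so that $E^+_U=\{Y\le g\}$. We have $Q(g)>0$, since $Q(g+h)>0$ for a sufficiently large $h\in C_c^2(\RR)$. Put $\tilde E=\{Y\le g+k_T\}$. Then $\tilde E\subset E^+_T$, and $\PP(E^+_T\setminus\tilde E)$ is negligible by Lemma~\ref{lem:soft}. Apply Proposition~\ref{prop:dec}(b) with $s_0=\log R$ and $\chi(s)=\psi(\e^s-R)$. As $\|\e^{\gamma\,\cdot}\chi\|_{C^2}\le CR^3$, we get
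\[
|\PP(A\mid E^+_U)-\PP(A\mid\tilde E)|\le CR^3S^3T^{-\gamma}.
\]
Consequently,
\[
\PP(A\cap E^+_U)\approx\PP(A\mid\tilde E)\,\PP(E^+_U)\approx(U/T)^{H-1}\,\PP(A\cap\tilde E)\approx(U/T)^{H-1}\,\PP(A\cap E^+_T).
\]
Replacing $(B,x)$ by $(-B,-x)$ gives the same for $E^-_U$. With $\kappa_T=T^{1-H}q(T)$ we have shown that
\begin{equation}\label{eq:q}
q(U)=\kappa_T\,U^{H-1}+O(T^{H-1-\gamma/3}),\qquad U\in[T,\e T].
\end{equation}

\emph{Step 2.} Let $\delta\le\gamma/3$ be given by Lemma~\ref{lem:late} for the exponent $\alpha/2$. Let $U\in[\frac54T,\frac52T]$ and $U'=U-U^{1-\delta}$. For large $T$ we have $U'\ge T$ and $U^{\alpha/2}\le R$. Hence the event
\[
N=\{\ell^x(0,U]\le U^\delta,\ x\in B[R,U']\}
\]
has probability $O(T^{H-1-\delta})$.

Suppose that $\ell^x(0,U]\le a$ and that $N$ does not occur. Then $B$ stays on one side of $x$ during $[R,U']$, so $A\cap(E^+_{U'}\cup E^-_{U'})$ occurs.

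Conversely, suppose that $A\cap(E^+_U\cup E^-_U)$ occurs. Then $\ell^y(R+2,U]=0$ for all $y$ on one side of $x$, and by continuity also for $y=x$. If $\ell^x(0,U]>a$, then $B$ must visit $x$ during $[R,R+2]$. In that case either $N$ occurs or $\ell^x(R,R+2]>U^\delta-a$, and the latter has negligible probability by \eqref{eq:moments}. Altogether,
\[
q(U)-O(T^{H-1-\delta})\le p(U)\le q(U')+O(T^{H-1-\delta}).
\]

\emph{Step 3.} Combining this with \eqref{eq:q} gives
\[
1+U^{1-H}p(U)=(1+\kappa_T)\bigl(1+O(T^{-\delta})\bigr),\qquad U\in[\tfrac54T,\tfrac52T].
\]
Thus the function $U\mapsto\log(1+U^{1-H}p(U))$ has oscillation $O(t^{-\delta})$ on $[t,2t]$. Summing over dyadic intervals, we obtain $U^{1-H}p(U)=c(x,a)+O(U^{-\delta})$ with $0\le c(x,a)<\infty$.

Theorem~\ref{thm:zero} and scaling give $c(0,a)=a\,c_B$. In the proof of that theorem we saw that $\EE\lambda(\cR)=\EE\lambda(B[0,1])$. Hence $\PP(y\in B[0,1],\ \ell^y(0,1]=0)=0$ for almost every $y$. By scaling and symmetry, for $x\ne0$ we get $\PP(\ell^x(0,T]=0)=\PP(\bar B_T<|x|)$ for almost every $T$. Theorem~\ref{thm:max} then gives $c(x,0)=\bar c\,|x|^{(1-H)/H}$. Finally, $c(x,a)\ge c(x,0)>0$ for $x\ne0$.
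\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Accumulation of local time: proof of Proposition \ref{prop:acc}}

We show that, after any time, the path moves at its typical speed on at least half of the dyadic scales. Each such scale gives a fixed chance of gaining local time.

Let $n=\lfloor\frac\alpha2\log_2T\rfloor$. For integers $0\le j<T$ and $n\le i<2n$ put
\[
I_{j,i}=(j+2^i,j+2^{i+1}],\qquad Z_{j,i}=2^{-iH}\sup_{0\le u\le2^{i+1}}|B_{j+u}-B_j| .
\]
If $\tau_y\in(j,j+1]$, then $I_{j,i}\subset(\tau_y,\tau_y+T^\alpha]$ for all these $i$.

\emph{Step 1.} The sum $\sum_iZ_{0,i}$ has mean $Cn$. It is the supremum of the centred Gaussian variables $\sum_i\pm2^{-iH}B^{l_i}_{u_i}$ over all signs, all coordinates $l_i$ and all $u_i\in(0,2^{i+1}]$. By \eqref{eq:cov} and $\gamma_0\le H$, for $i\le i'$,
\[
0\le\EE\bigl[B^1_{u_i}B^1_{u_{i'}}\bigr]\le2u_i^{H+\gamma_0}u_{i'}^{H-\gamma_0}\le C\,2^{(i+i')H}\,2^{-\gamma_0(i'-i)}.
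\]
So these Gaussian variables have variance at most $Cn$. By Gaussian concentration and stationarity of increments, there is a constant $K=K(H,d,\alpha)$ with $\PP(\sum_iZ_{j,i}>Kn/2)\le T^{-3}$ for every $j$ and all large $T$. Let $\Omega_0$ be the union of these events over $j$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bad}
\int\PP(\{\tau_y\le T\}\cap\Omega_0)\di y=\EE\bigl[\lambda(B[0,T])\1_{\Omega_0}\bigr]\le CT^{Hd-1}.
\end{equation}

\emph{Step 2.} Fix $y$ and $j$. Let $\mathcal G_i=\cF_{j+2^i}$ and consider the events
\[
G_i=\Bigl\{\sup_{t\in I_{j,i}}|B_t-y|\le2K2^{iH}\Bigr\},\qquad M_i=\bigl\{\ell^y(I_{j,i})\ge b\,2^{i(1-Hd)}\bigr\},
\]
which belong to $\mathcal G_{i+1}$. We claim that, for a suitable $b\in(0,1)$ depending only on $K,H,d$,
\begin{equation}\label{eq:chance}
\PP(M_i\mid\mathcal G_i)\ge b\quad\text{on the event }\{\PP(G_i\mid\mathcal G_i)>1/4\}.
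\end{equation}
Given $\mathcal G_i$, the process $2^{-iH}(B_{j+2^i(1+u)}-y)$, $u\in[0,1]$, has the law of $w+W^H$ for a fixed continuous function $w$. Choose $K_0$ with $\PP(\sup_{[0,1]}|W^H|>K_0)\le1/4$. If $\PP(G_i\mid\mathcal G_i)>1/4$, then necessarily $\sup|w|\le2K+K_0$. In that case the density of $w(u)+W^H_u$ is bounded below on $[-1,1]^d$, uniformly in $u\in[1/2,1]$. So, for $\varepsilon\le1$, the variable $2^{-i(1-Hd)}\ell^y_\varepsilon(I_{j,i})$ has conditional mean at least $c$. Its conditional second moment is at most $C$ by \eqref{eq:moments}. The Paley--Zygmund inequality and the limit $\varepsilon\downarrow0$ give \eqref{eq:chance}.

\emph{Step 3.} By \eqref{eq:chance}, for a sufficiently small constant $\mu>0$,
\[
\EE\bigl[\1_{M_i^c}\,\e^{\mu\1_{G_i}}\mid\mathcal G_i\bigr]\le\max\bigl\{(1-b)\e^\mu,\ 1+(\e^\mu-1)/4\bigr\}\le\e^{\mu/3}.
\]
The event $\{\tau_y\in(j,j+1]\}$ belongs to $\mathcal G_n$. On this event, $Z_{j,i}\le K$ implies $G_i$, so outside $\Omega_0$ at least $n/2$ of the $G_i$ occur. Successive conditioning and Markov's inequality give
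\[
\PP\Bigl(\{\tau_y\in(j,j+1]\}\cap\Omega_0^c\cap\bigcap_iM_i^c\Bigr)\le\e^{-\mu n/6}\,\PP(\tau_y\in(j,j+1]).
\]
Sum over $j$, integrate over $y$ and add \eqref{eq:bad}. This yields
\[
\int\PP\bigl(\tau_y\le T,\ \ell^y(\tau_y,\tau_y+T^\alpha]<b\,2^{n(1-Hd)}\bigr)\di y\le CT^{Hd}\bigl(\e^{-\mu n/6}+T^{-1}\bigr).
\]
Since $n\ge c\log T$, the proposition follows. \qed

\subsection{Decoupling: proof of Proposition \ref{prop:dec}}

\emph{Reduction to finite dimensions.} We may assume that $g$ is finite somewhere. The space $C(\RR)$ is separable and metrisable, so its open subset $\bigcup_s\{y:y(s)>g(s)\}$ is already the union over countably many points $s_1,s_2,\dots$ with $g(s_i)<\infty$. The same points work after a continuous function is added to $g$. Let $V_0$ be smooth and convex with bounded second derivative, zero on $(-\infty,0]$ and positive on $(0,\infty)$. We replace $\1\{Y\le g\}$ by the weight
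\[
\exp\Bigl(-\sum_{i=1}^nV\bigl(Y_{s_i}-g(s_i)\bigr)\Bigr),\qquad V=NV_0 ,
\]
and likewise for the other barriers. The weight converges boundedly to the indicator if we let $N\to\infty$ and then exhaust the points $s_i$. It is therefore enough to prove (a) and (b) for these weights, with constants that depend only on $H$ and $\gamma$.

We use the letters $g,h,k$ also for the vectors of values at $s_1,\dots,s_n$. Let
\[
\Sigma=(r(s_i-s_j))_{i,j\le n},\qquad D=\operatorname{diag}(\e^{-\gamma s_i}),\qquad|v|_\Sigma^2=\langle v,\Sigma v\rangle=\frac1{2\pi}\int|\hat v(\xi)|^2f(\xi)\di\xi,
\]
where $\hat v(\xi)=\sum_iv_i\e^{-\ii\xi s_i}$. The matrix $\Sigma$ is invertible because $f>0$. The Fourier transform of $\e^{-\gamma s}r(s)$ is $f(\xi-\ii\gamma)$, so Lemma~\ref{lem:spec} gives
\begin{equation}\label{eq:coercive}
\langle v,D\Sigma D^{-1}v\rangle=\frac1{2\pi}\int|\hat v(\xi)|^2\operatorname{Re}f(\xi-\ii\gamma)\di\xi\ge c_0|v|_\Sigma^2 .
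\end{equation}
By the reproducing property of $\cH$,
\begin{equation}\label{eq:reprod}
|\langle Dk,v\rangle|\le\|k\|_-|v|_\Sigma,\qquad|\langle D^{-1}h,v\rangle|\le\|h\|_+|v|_\Sigma .
\end{equation}

\emph{The coupling.} For $g\in\RR^n$, let $\Psi(g)$ be the logarithm of the expected weight. Let $\PP_g$ be the probability measure whose density with respect to $\PP$ is proportional to the weight. Under $\PP_g$, the vector $(Y_{s_i})_i-g$ has the law
\[
\nu_g(\mathrm dz)\propto\exp\Bigl(-\tfrac12\langle z+g,\Sigma^{-1}(z+g)\rangle-\sum_iV(z_i)\Bigr)\di z .
\]
This is the invariant law of the Langevin equation
\[
\mathrm dZ_t=-\bigl(\Sigma^{-1}(Z_t+g)+V'(Z_t)\bigr)\di t+\sqrt2\di W_t ,
\]
where $V'$ acts coordinatewise and $W$ is Brownian motion in $\RR^n$. The drift is Lipschitz. Let $Z$ and $\tilde Z$ be stationary solutions for $g$ and $g+k$, driven by the same $W$. Put
\[
u_t=\tilde Z_t-Z_t,\qquad v_t=D\Sigma^{-1}(u_t+k).
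\]
Then $\dot u_t=-D^{-1}v_t-(V'(\tilde Z_t)-V'(Z_t))$ and $Du_t=D\Sigma D^{-1}v_t-Dk$. Since $V'$ is non-decreasing and $D$ is diagonal, $\langle D^2u_t,V'(\tilde Z_t)-V'(Z_t)\rangle\ge0$. Using \eqref{eq:coercive} and \eqref{eq:reprod}, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\langle Du_t,Du_t\rangle\le-2\langle Du_t,v_t\rangle\le-2c_0|v_t|_\Sigma^2+2\|k\|_-|v_t|_\Sigma\le-c_0|v_t|_\Sigma^2+\frac{\|k\|_-^2}{c_0}.
\]
Integrate over $[0,t]$, take expectations, divide by $t$ and let $t\to\infty$. As $u_0$ is square integrable, this gives $\inf_t\EE|v_t|_\Sigma^2\le\|k\|_-^2/c_0^2$, and hence
\begin{equation}\label{eq:key}
\inf_{t\ge0}\EE|v_t|_\Sigma\le\|k\|_-/c_0 .
\end{equation}

\emph{Part (a).} Differentiating the normalising constant of $\nu_g$ gives $\nabla\Psi(g)=-\Sigma^{-1}\EE[Z_t+g]$. Hence, for every $t$,
\[
\langle h,\nabla\Psi(g+k)-\nabla\Psi(g)\rangle=-\EE\langle D^{-1}h,v_t\rangle .
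\]
By \eqref{eq:reprod} and \eqref{eq:key}, the left-hand side has absolute value at most $\|h\|_+\|k\|_-/c_0$. This holds for every $g\in\RR^n$. Replacing $g$ by $g+\theta h$ and integrating over $\theta\in[0,1]$ proves (a).

\emph{Part (b).} For $y\in\RR^n$ let $\Pi y=\sum_i(\Sigma^{-1}y)_i\,r(\cdot-s_i)$. Then $Y=\Pi(Y_{s_i})_i+Y^\circ$, where the Gaussian process $Y^\circ$ is independent of $(Y_{s_i})_i$. The Cameron--Martin space of $Y^\circ$ is the subspace of $\cH$ of functions vanishing at $s_1,\dots,s_n$. Regard $A$ as a set of paths and put $\Phi(y)=\PP(\Pi y+Y^\circ\in A)$. For every $t$,
\[
\PP_{g+k}(A)-\PP_g(A)=\EE\bigl[\Phi(Z_t+g+u_t+k)-\Phi(Z_t+g)\bigr].
\]
Let $w=\Pi(u_t+k)$. Then $\e^{-\gamma s}w(s)=\sum_i(v_t)_i\,\e^{-\gamma(s-s_i)}r(s-s_i)$ has Fourier transform $\hat v_t(\xi)f(\xi-\ii\gamma)$. Lemma~\ref{lem:spec} gives $\|w\|_-\le C|v_t|_\Sigma$, and then \eqref{eq:sob} gives
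\[
\|\chi w\|\le C\|\e^{\gamma\,\cdot}\chi\|_{C^2}|v_t|_\Sigma .
\]
The event $A$ depends only on the path on $(-\infty,s_0]$, where $\chi=1$. So adding $w$ to a path has the same effect on $A$ as adding $\chi w$. The function $\chi w$ vanishes at all $s_i$, and so lies in the Cameron--Martin space of $Y^\circ$. A Cameron--Martin shift changes the probability of any event by at most its norm. Therefore
\[
|\Phi(Z_t+g+u_t+k)-\Phi(Z_t+g)|\le\|\chi w\|.
\]
Taking expectations and using \eqref{eq:key} proves (b). \qed

\section{Appendix}

\subsection{Construction of the local time}

The disintegration used below is standard, see \cite{GH}.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Regard $X$ as a random element of the space of measurable paths, with the topology of local convergence in measure. Its law is determined by the joint moments of integrals $\int F(t,X_t)\di t$ with $F$ bounded and compactly supported in $t$. By Fubini's theorem it is therefore determined by the finite-dimensional distributions. Since $\ell^y_\varepsilon$ is left-continuous in $\varepsilon$, the limit can be taken along the rationals. So both its existence and its value are Borel functions of the path and of $y$. The invariance properties of $X$ thus pass to the local times, which proves the last assertion of the lemma.

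Fix a path with absolutely continuous occupation measure. Disintegrating the image of Lebesgue measure under $t\mapsto(t,X_t)$ gives a kernel $\mu^y(\mathrm dt)$ that satisfies \eqref{eq:occ} and is locally finite for almost every $y$. The measure $\ell^y_\varepsilon$ is the average of $\mu^z$ over the cube $|z-y|<\varepsilon$. Apply Lebesgue's differentiation theorem to a countable family of test functions that determines vague convergence. This gives $\ell^y_\varepsilon\to\mu^y$ for almost every $y$, and \eqref{eq:occ} follows.

The path spends zero time in any Lebesgue null set. Hence the limit exists at the level $y=X_s$ for almost every $s$. By Fubini's theorem and stationarity of increments, it exists almost surely at $y=0$.

Self-similarity gives $\ell(\{0\})\overset d=r^{1-Hd}\ell(\{0\})$ for all $r>0$. This variable is finite and $Hd\ne1$, so it vanishes almost surely. By stationarity of increments and \eqref{eq:occ}, almost surely
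\[
0=\int\1\{\ell^{X_s}(\{s\})>0\}\di s=\int\sum_{s\in\RR}\ell^y(\{s\})\di y .
\]
Thus $\ell^y$ has no atoms for almost every $y$. The argument of the previous paragraph transfers this to $y=0$.
\end{proof}

\subsection{The spectral density of the Lamperti transform}

By \eqref{eq:cov}, the function $f(\zeta)=\int r(s)\e^{-\ii\zeta s}\di s$ is analytic in the strip $|\operatorname{Im}\zeta|<\gamma_0$. Formula \eqref{eq:f} below is known, cf.\ \cite{NP}; we include its short derivation.

\begin{lemma}\label{lem:spec}
For real $\xi$ we have $f(\xi)\asymp(1+|\xi|)^{-1-2H}$. For every $\gamma\in(0,\gamma_0)$ there are $c_0,C\in(0,\infty)$ such that
\[
\operatorname{Re}f(\xi\pm\ii\gamma)\ge c_0f(\xi),\qquad|f(\xi\pm\ii\gamma)|\le Cf(\xi),\qquad\xi\in\RR .
\]
\end{lemma}

\begin{proof}
For $\operatorname{Re}z>H$, the beta integral gives
\[
2\int_0^\infty\e^{-zs}r(s)\di s=\frac1{z-H}+\frac1{z+H}-\frac{\Gamma(1+2H)\,\Gamma(z-H)}{\Gamma(1+H+z)} .
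\]
This identity extends analytically to $\operatorname{Re}z>-\gamma_0$. Add its values at $z=\pm\ii\zeta$ and use the reflection formula to obtain
\begin{equation}\label{eq:f}
f(\zeta)=\frac{\Gamma(1+2H)\sin(\pi H)}{\pi}\,\cosh(\pi\zeta)\,\Gamma(-H+\ii\zeta)\,\Gamma(-H-\ii\zeta).
\end{equation}
Thus $f$ is positive on $\RR$ and has no zeros in the strip. By Stirling's formula, $f(\zeta)\sim c\,|\operatorname{Re}\zeta|^{-1-2H}$ as $|\operatorname{Re}\zeta|\to\infty$ in the strip, with $c>0$. Also $f(\ii\gamma)>0$, because $r\ge0$. By continuity and symmetry, it only remains to show that $\operatorname{Re}f(\zeta)>0$ for $\zeta=\xi+\ii\gamma$ with $\xi>0$.

The product formulas for $\cosh$ and $\Gamma$ give
\[
f(\zeta)=\frac{f(0)}{1+\zeta^2/H^2}\prod_{j\ge1}\frac{1+\zeta^2/(j-\frac12)^2}{1+\zeta^2/(j-H)^2}.
\]
For $b>\gamma$ let
\[
\theta(b)=\arg(b^2+\zeta^2)=\arctan\frac{2\gamma\xi}{b^2-\gamma^2+\xi^2}\in(0,\pi/2).
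\]
This is decreasing in $b$ and is $O(b^{-2})$. An argument of $1/f(\zeta)$ is
\[
\Theta=\theta(H)+\sum_{j\ge1}\bigl(\theta(j-H)-\theta(j-\tfrac12)\bigr),
\]
and we show that $0\le\Theta<\pi/2$.

If $H\le\frac12$, then $H\le\frac12\le1-H\le\frac32\le2-H\le\cdots$. So $\Theta$ is an alternating series with non-increasing terms, and $0\le\Theta\le\theta(H)<\pi/2$.

If $H>\frac12$, then every term of the sum is positive, so $\Theta>0$. We also have $\theta(H)\le\theta(\frac12)$, and the terms with $j\ge2$ form an alternating series with sum at most $\theta(2-H)$. Hence $\Theta\le\theta(1-H)+\theta(2-H)$. This is less than $\pi/2$, because $\gamma<1-H<\frac12$ implies
\[
\tan\theta(1-H)\,\tan\theta(2-H)\le\frac{4\gamma^2}{(2-H)^2-\gamma^2}\le\frac{4\gamma^2}{3-2H}<1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Au} F.~Aurzada, On the one-sided exit problem for fractional Brownian motion. \emph{Electron. Commun. Probab.} 16 (2011), 392--404.

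\bibitem{AD} F.~Aurzada, S.~Dereich, Universality of the asymptotics of the one-sided exit problem for integrated processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 236--251.

\bibitem{AGP} F.~Aurzada, N.~Guillotin-Plantard, F.~P\`ene, Persistence probabilities for stationary increment processes. \emph{Stochastic Process. Appl.} 128 (2018), 1750--1771.

\bibitem{AS} F.~Aurzada, T.~Simon, Persistence probabilities and exponents. In: \emph{L\'evy Matters V}, Lecture Notes in Math. 2149, Springer (2015), 183--224.

\bibitem{Be} S.~M.~Berman, Local nondeterminism and local times of Gaussian processes. \emph{Indiana Univ. Math. J.} 23 (1973), 69--94.

\bibitem{BMS} A.~J.~Bray, S.~N.~Majumdar, G.~Schehr, Persistence and first-passage properties in nonequilibrium systems. \emph{Adv. Phys.} 62 (2013), 225--361.

\bibitem{CT} J.~M.~Combes, L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Commun. Math. Phys.} 34 (1973), 251--270.

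\bibitem{DE} A.~Dvoretzky, P.~Erd\H os, Some problems on random walk in space. In: \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.} (1951), 353--367.

\bibitem{FS} T.~Funaki, H.~Spohn, Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. \emph{Commun. Math. Phys.} 185 (1997), 1--36.

\bibitem{GH} D.~Geman, J.~Horowitz, Occupation densities. \emph{Ann. Probab.} 8 (1980), 1--67.

\bibitem{HS} B.~Helffer, J.~Sj\"ostrand, On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74 (1994), 349--409.

\bibitem{Li} M.~Lifshits, \emph{Lectures on Gaussian Processes}. Springer (2012).

\bibitem{MVN} B.~B.~Mandelbrot, J.~W.~Van Ness, Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.} 10 (1968), 422--437.

\bibitem{Me} G.~Menz, A Brascamp--Lieb type covariance estimate. \emph{Electron. J. Probab.} 19 (2014); arXiv:1402.5160.

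\bibitem{Mol} G.~M.~Molchan, Maximum of a fractional Brownian motion: probabilities of small values. \emph{Commun. Math. Phys.} 205 (1999), 97--111.

\bibitem{Mo22} C.~M\"onch, Universality for persistence exponents of local times of self-similar processes with stationary increments. \emph{J. Theoret. Probab.} 35 (2022), 1842--1862. Statements are quoted from arXiv:1811.02417.

\bibitem{Mo26} C.~M\"onch, Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion. Preprint (2026), arXiv:2607.21374.

\bibitem{NP} C.~J.~Nuzman, H.~V.~Poor, Linear estimation of self-similar processes via Lamperti's transformation. \emph{J. Appl. Probab.} 37 (2000), 429--452.

\bibitem{Pi} L.~D.~Pitt, Local times for Gaussian vector fields. \emph{Indiana Univ. Math. J.} 27 (1978), 309--330.

\bibitem{Za} U.~Z\"ahle, Self-similar random measures III: Self-similar random processes. \emph{Math. Nachr.} 151 (1991), 121--148.

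\end{thebibliography}

\end{document}
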